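# Normal diffusion from timing noise in kicked quasiperiodic and disordered chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle on a chain that is kicked at random intervals by an Aubry–André or Anderson potential. The noise is one number per kick, shared by all sites. We prove that the diffusion constant $D$ exists, is finite and positive, and governs a Gaussian limit of the averaged wave packet. This holds for every irrational spatial frequency, every nonzero kick strength and every mean period. If the intervals have variance $s^2$, the mean square displacement after $n$ kicks is at least $2s^2n$ for any stationary potential. For weak noise, $D/s^2$ has a finite positive limit when the periodically kicked chain is localized, while $D$ is of order $s^{-2}$ when that chain is ballistic.

## I. Introduction

Random and quasiperiodic potentials can stop the spreading of a quantum particle [1], and the same happens when they are applied as periodic kicks [2]. Since localization rests on interference, noise is expected to restore transport. This expectation was developed for the kicked rotor [3] and tested in experiments with irregular kick times [4].

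Čadež, Mondaini and Sacramento [5] examined timing noise in kicked Anderson and Aubry–André chains. Their simulations suggest that any aperiodicity destroys localization. They found Gaussian profiles with a spreading exponent close to $1/2$, and a delocalization time roughly proportional to the inverse square of the noise amplitude. Ravindranath and Santhanam [6] later reported diffusion when kicks are skipped at random, but only weakly subdiffusive spreading under mild timing noise. Global aperiodic driving can also fail to delocalize a chain altogether [7].

The closest rigorous results concern noise that distinguishes between sites [8–10]. Schenker [9] proved a central limit theorem for the Anderson model with a fluctuating potential, and showed that $D$ is asymptotically quadratic in the noise amplitude in the localized regime. His hypothesis is that the fluctuations at any two sites differ by a uniform amount. Global noise has been treated in translation-invariant systems [11], where momentum is conserved. Neither approach applies here. The kicks break translation invariance, and timing noise does not damp operators that commute with the hopping. Near-translations and near-reflections of a quasiperiodic potential then give arbitrarily slow modes.

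Here we prove the diffusive picture of Ref. [5] on the infinite chain. We extend it to the whole phase diagram and to all irrational frequencies, including Liouville ones, and we determine the weak-noise behavior of $D$. We use the trace per unit length [12] and the martingale method of Kipnis and Varadhan [13]. Reducing a non-reversible problem to uniqueness of a corrector is an idea from the theory of random walks in divergence-free environments [14]. The main new step is the proof of this uniqueness, through a Poincaré inequality for matrices that is needed only on a sparse set of scales.

Section II defines the model and states the results. Section III collects facts about periodic kicks, Sec. IV proves the theorems, and Sec. V summarizes.

## II. Model and methods

On $\ell^2(\mathbb Z)$ let $X$ be the position, $S|x\rangle=|x+1\rangle$ and $H_0=-(S+S^\dagger)$. A kick is the diagonal unitary $K=e^{-i\lambda V}$, with entries $K_x$. The evolution after $n$ kicks is

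$$U_n=U(T_n)\cdots U(T_1),\qquad U(t)=e^{-itH_0}K .$$

The sequence $K_x$ is stationary and ergodic, and $\mathbb E_\omega$ denotes the average over it. The two cases of Ref. [5] are included in the following.

- **Aubry–André kicks:** $V_x=\cos(2\pi\alpha x+\varphi)$, with $\alpha$ irrational, $\varphi$ uniform and $\lambda\ne0$.
- **Anderson kicks:** the $K_x$ are independent, identically distributed and not almost surely constant.

The intervals $T_m\ge0$ are bounded, identically distributed, and independent of each other and of the disorder. They have mean $T$ and variance $s^2>0$, and $\mathbb E$ denotes the average over them. With $F(\mu)=\mathbb E e^{i\mu T_1}$, we assume

$$|F(\mu)|<1\quad\text{for }0<|\mu|\le4. \tag{1}$$

This excludes only laws carried by an arithmetic progression of step at least $\pi/2$. It holds for the uniform law on $[T-\delta t,T+\delta t]$ of Ref. [5], for which $s^2=\delta t^2/3$.

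For $\psi_n=U_n|0\rangle$ define

$$\sigma^2(n)=\mathbb E\,\mathbb E_\omega\sum_xx^2|\psi_n(x)|^2,\qquad \Psi_n(\xi)=\sum_xe^{i\xi x/\sqrt n}|\psi_n(x)|^2 .$$

We write $\sigma_0(n)$ for $\sigma(n)$ when all intervals equal $T$.

Given $\kappa>0$, call the bond $(x,x+1)$ *good* if $|K_{x+1}-K_x|\ge\kappa$. Let $\ell(x)$ be the least $r\geq 0$ for which $(x+r,x+r+1)$ is good.

**Theorem 1.** *For every stationary ergodic kick and every $n$,*
$$\sigma^2(n)\ge2s^2n .$$
*If $\mathbb E_\omega\ell(0)^2<\infty$ for some $\kappa$, then also $\sigma^2(n)\le Cn$.*

**Theorem 2.** *For Aubry–André and Anderson kicks:*

*(a) $D=\lim_n\sigma^2(n)/n$ exists, and $2s^2\le D<\infty$.*

*(b) For each $\xi$, both $\mathbb E\Psi_n(\xi)$ and $\mathbb E_\omega\Psi_n(\xi)$ converge in mean square to $e^{-D\xi^2/2}$.*

Thus either one of the two averages is enough to produce a Gaussian profile.

**Theorem 3.** *For the same kicks, let $T_m=T+s\zeta_m$, where $\zeta_m$ has a fixed bounded law of mean $0$ and variance $1$. Let $s\to0$.*

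*(a) $D/s^2$ converges to the constant $\Gamma\in[2,\infty]$ of Eq. (18), and $\Gamma\le2+16\sup_n\sigma_0^2(n)$.*

*(b) With $v=\lim_n\sigma_0(n)/n$,*
$$v^2/4\le\liminf s^2D\le\limsup s^2D<\infty .$$

*(c) For Anderson kicks with $V_x$ uniform on $[-1,1]$, $\Gamma$ is finite for all $T$ below some $T_0(\lambda)>0$.*

### Operator basics

A disorder-dependent matrix $A(x,y)$ is *covariant* if translating the disorder translates both indices. Let $\mathcal H$ be the Hilbert space of covariant matrices with

$$\langle A,B\rangle=\mathbb E_\omega\sum_x\overline{A(x,0)}B(x,0).$$

The trace per unit length is $\tau(A)=\langle1,A\rangle$. Multiplication on either side by a bounded covariant $B$ has norm at most $\|B\|_{\rm op}$. Let $\mathcal A\subset\mathcal H$ be the dense algebra of matrices whose entries decay faster than any power of $|x-y|$, uniformly in the disorder.

Put $\mathcal LA=[H_0,A]$ and $\mathcal KA=K^\dagger AK$, so that

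$$\begin{aligned}(\mathcal LA)(x,y)&=A(x,y+1)+A(x,y-1)-A(x+1,y)-A(x-1,y),\\ (\mathcal KA)(x,y)&=\overline{K_x}K_y\,A(x,y).\end{aligned}\tag{2}$$

On $\mathcal H$, $\mathcal L$ is self-adjoint with $\|\mathcal L\|\le4$, and $\mathcal K$ is unitary. One step of the Heisenberg evolution is $\mathcal U_t=\mathcal Ke^{it\mathcal L}$, with average $\Phi=\mathcal KF(\mathcal L)$. Write $\mathcal U_{[m]}=\mathcal U_{T_1}\cdots\mathcal U_{T_m}$.

The current $j=i[H_0,X]=i(S-S^\dagger)$ satisfies $\mathcal Lj=0$ and $\|j\|^2=2$. Hence $\mathcal U_tX-X=t\mathcal Kj$, and

$$\sigma^2(n)=\mathbb E\|\Delta_n\|^2,\qquad \Delta_n=U_n^\dagger XU_n-X=\sum_{m=1}^nT_m\,\mathcal U_{[m-1]}\mathcal Kj .$$

Define $\nabla A=(\mathcal LA,(\mathcal K-1)A)$ and $\nabla X=(-ij,0)$. For any pair $\eta=(p,q)\in\mathcal H\oplus\mathcal H$, define its increment, drift and energy by

$$b_t(\eta)=\mathcal K\frac{e^{it\mathcal L}-1}{\mathcal L}p+q,\qquad d(\eta)=\mathbb E\,b_{T_1}(\eta),\qquad \mathcal E(\eta)=\tfrac12\mathbb E\|b_{T_1}(\eta)\|^2 .$$

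Such quotients are always extended by continuity. Then $b_t(\nabla A)=\mathcal U_tA-A$, and the drift of $X$ is $f=d(\nabla X)=T\mathcal Kj$. Separating mean and variance gives

$$2\mathcal E(\eta)=\|d(\eta)\|^2+\langle p,Q(\mathcal L)p\rangle,\qquad Q(\mu)=\frac{1-|F(\mu)|^2}{\mu^2}. \tag{3}$$

By (1) and $Q(0)=s^2$, the function $Q$ has a positive minimum on $[-4,4]$. Also $\|q\|\le\|d(\eta)\|+T\|p\|$. Therefore

$$c\|\eta\|^2\le\mathcal E(\eta)\le C\|\eta\|^2 . \tag{4}$$

We abbreviate $\mathcal E(A)=\mathcal E(\nabla A)$. Since $\Phi$ is an average of unitaries,

$$\mathcal E(A)=\operatorname{Re}\langle A,(1-\Phi)A\rangle,\qquad \|(1-\Phi)A\|^2,\ \|(1-\Phi^\dagger)A\|^2\le2\mathcal E(A). \tag{5}$$

Finally, $\|g\|_-\in[0,\infty]$ is the least constant with $|\langle g,A\rangle|\le\|g\|_-\mathcal E(A)^{1/2}$ for all $A\in\mathcal H$. Taking $A=g$ shows $\|g\|\le\sqrt2\|g\|_-$.

## III. Periodically kicked chains

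### A. Ballistic speed and conserved position

Let $\mathcal U=\mathcal U_T$, and let $\Pi$ project onto its fixed vectors. Since $\mathcal U^nX-X=\sum_{m<n}\mathcal U^mf$, the mean ergodic theorem gives

$$v=\|\Pi f\|. \tag{6}$$

Suppose that $(1-\varrho)\sum_n\varrho^n\sigma_0^2(n)\le\bar\sigma^2$ for all $0<\varrho<1$. The vectors $a_\varrho=(1-\varrho)\sum_n\varrho^n(\mathcal U^nX-X)$ then have norm at most $\bar\sigma$, and $(\mathcal U-1)(X+a_\varrho)=(\varrho^{-1}-1)a_\varrho$. A weak limit point $a$ as $\varrho\to1$ satisfies

$$\mathcal U(X+a)=X+a,\qquad\|a\|\le\bar\sigma. \tag{7}$$

A localized chain therefore has a conserved position operator.

### B. Localization at high frequency

We check this hypothesis in the setting of Theorem 3(c), where the phases have a bounded density. Let $S_0=e^{-iTH_0}$, $U=S_0K$ and $G_z(x)=\langle x|(1-zU)^{-1}|0\rangle$.

Joye's estimate (Ref. [15], Theorem 2.1 and Remark i) applies to independent, identically distributed phases with bounded density. It gives
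$$\mathbb E_\omega|G_z(x)|^{1/2}\le Ce^{-c|x|}\quad\text{uniformly in }|z|<1,$$
provided $\sum_{y\neq0}|S_0(y,0)|^{1/2}e^{|y|}$ is sufficiently small compared with $|S_0(0,0)|^{1/2}$. This condition holds for small $T$, because $|S_0(y,0)|\le T^{|y|}/|y|!$.

Ref. [16] passes from fractional to second moments for banded $S_0$. The following version needs no band structure. Put $\gamma=z[1-zU(1-|0\rangle\langle0|)]^{-1}S_0|0\rangle$ and $\beta=\gamma(0)$. Both are independent of $K_0$. The resolvent identity and the unitarity of $S_0$ give

$$G_z(x)=\frac{K_0\gamma(x)}{1-K_0\beta}\quad(x\ne0),\qquad(1-|z|^2)\sum_x|\gamma(x)|^2=|z|^2(1-|\beta|^2).$$

In particular $|\beta|\le|z|$. The average of $|1-K_0\beta|^{-2}$ over $K_0$ is at most $C/(1-|\beta|^2)$. Thus, for $x\neq0$,

$$(1-|z|^2)\,\mathbb E_\omega|G_z(x)|^2\le C\,\mathbb E_\omega\min\{1,|\gamma(x)|^2\}\le C'\,\mathbb E_\omega|G_z(x)|^{1/2}.$$

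Multiply by $x^2$, sum over $x$ and average over $\arg z$. Parseval's identity gives the hypothesis of (7), with $\varrho=|z|^2$.

## IV. Diffusion in non-periodically kicked chains

### A. Bounds on the spreading

*Proof of the lower bound in Theorem 1.* Put $j_m=\mathcal U_{[m-1]}\mathcal Kj$. For $m\le n$,

$$\Delta_n=\Delta_{m-1}+T_mj_m+\mathcal U_{[m-1]}\mathcal Ke^{iT_m\mathcal L}\Delta',$$

where $\Delta'$ involves only $T_{m+1},\dots,T_n$. Because $\mathcal Lj=0$,

$$\langle j_m,\Delta_n\rangle=\langle j_m,\Delta_{m-1}\rangle+2T_m+\langle j,\Delta'\rangle .$$

The first and last terms do not depend on $T_m$. The martingale $M_n=\sum_{m\le n}(T_m-T)j_m$ therefore satisfies
$$\mathbb E\langle M_n,\Delta_n\rangle=2s^2n=\mathbb E\|M_n\|^2 .$$
The Cauchy–Schwarz inequality gives $\sigma^2(n)\ge2s^2n$. ∎

The constant is optimal among stationary kicks. For $K_x=e^{i(2\pi\alpha x+\varphi)}$ with $\alpha$ irrational, $\sigma^2(n)=2\,\mathbb E|\sum_mT_me^{2\pi i\alpha m}|^2=2s^2n+O(1)$.

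**Lemma 1.** *Let $u\in\mathcal H$, $Y=X+u$ and $g=d(\nabla Y)=f-(1-\Phi)u$. Then*

$$\Big|\sigma(n)-\sqrt n\,\big(2\mathcal E(\nabla Y)-\|g\|^2\big)^{1/2}\Big|\le5\sqrt n\,\|g\|_-+2\|u\|. \tag{8}$$

*Proof.* The operator $\mathcal U_{[n]}Y-Y$ differs from $\Delta_n$ by at most $2\|u\|$ in norm. It is the sum of $\sum_{m<n}\mathcal U_{[m]}g$ and a martingale of mean square norm $n(2\mathcal E(\nabla Y)-\|g\|^2)$.

Let $A=(n^{-1}+1-\Phi)^{-1}g$. By (5), $\|A\|^2/n+\mathcal E(A)\le\|g\|_-\mathcal E(A)^{1/2}$. Hence $\mathcal E(A)\le\|g\|_-^2$ and $\|A\|^2\le n\|g\|_-^2$. Now

$$\sum_{m<n}\mathcal U_{[m]}g=\frac1n\sum_{m<n}\mathcal U_{[m]}A+A-\mathcal U_{[n]}A+\sum_{m<n}\mathcal U_{[m]}(\mathcal U_{T_{m+1}}-\Phi)A .$$

The last sum is a martingale. The root mean square norm of the right side is thus at most $3\|A\|+(2n\mathcal E(A))^{1/2}\le5\sqrt n\|g\|_-$. ∎

*Proof of the upper bound in Theorem 1.* Regard $\ell$ as a diagonal element of $\mathcal H$. The function $x+\ell(x)$ changes only across good bonds, so $B=i[H_0,X+\ell]=j+i\mathcal L\ell$ is supported on good bonds. By (2),

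$$|\langle j,A\rangle|\le\|\ell\|\,\|\mathcal LA\|+\kappa^{-1}\|B\|\,\|(\mathcal K-1)A\| .$$

Also $|\langle(\mathcal K-1)j,A\rangle|\le\sqrt2\|(\mathcal K-1)A\|$. Therefore

$$|\langle f,A\rangle|\le CT\|\nabla A\|, \tag{9}$$

with $C$ depending only on the kicks. By (4), $\|f\|_-<\infty$. Taking $u=0$ in (8) gives

$$\sigma(n)\le\sqrt n\,\big(\sqrt2\,s+5\|f\|_-\big). \tag{10}$$
∎

### B. Resonances of the kick

From now on the kicks are of Aubry–André or Anderson type. By (2), $(\mathcal K-1)A$ controls $A(x,y)$ except where $K_x\approx K_y$. We reach these resonant entries from the other corners of a small tilted square.

Let $\Lambda_R=[-R,R]^2\cap\mathbb Z^2$, and let $|\cdot|_R$ be the $\ell^2(\Lambda_R)$ norm. Fix a constant $C_0$. Call $R$ *admissible* for a disorder realization if there are an integer $M\ge1$ and $0<\varepsilon\le1$, with $M^2\le C_0\varepsilon R$, such that the following holds. For every $(x,y)\in\Lambda_{2R}$ with $x>y$, some $a\in\{1,\dots,M\}$ satisfies

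$$\min\big\{|K_{x+a}-K_{y+a}|,\ |K_{x+a}-K_{y-a}|,\ |K_{x+2a}-K_y|\big\}\ge\varepsilon . \tag{11}$$

**Lemma 2.** *For both types of kick, $\mathbb E_\omega\ell(0)^2<\infty$ for some $\kappa$. For a suitable $C_0$, infinitely many $R$ are admissible with positive probability.*

*Proof for Aubry–André kicks.* With $\theta_+=\pi\alpha(x+y)+\varphi$ and $\theta_-=\pi\alpha(x-y)$,

$$|K_x-K_y|=2|\sin(\lambda\sin\theta_+\sin\theta_-)| .$$

For small $\kappa$, the bond $(0,1)$ is good on an open interval of phases. An irrational rotation enters that interval within a bounded time, so $\ell$ is bounded.

The three pairs in (11) correspond to shifting $\theta_+$, $\theta_-$, or both, by $t=2\pi\alpha a$. Consider

$$P=\frac{\sin[\lambda\sin(\theta_++t)\sin\theta_-]}{\sin\theta_-}\cdot\frac{\sin[\lambda\sin\theta_+\sin(\theta_-+t)]}{\sin\theta_+}\cdot\sin[\lambda\sin(\theta_++t)\sin(\theta_-+t)] .$$

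Each factor extends continuously to all $(\theta_+,\theta_-,t)$ and is bounded by $\max(1,|\lambda|)$. For fixed $\theta_\pm$, each factor is analytic in $t$ and not identically zero. Hence $P$ is not identically zero in $t$.

The points $2\pi\alpha a$, $a\geq1$, are dense on the circle. By compactness, there is an $M$ for which $\max_{1\le a\le M}|P|$ has a positive lower bound independent of $\theta_\pm$. For the maximizing $a$, the three quantities in (11) are at least $c|\sin\theta_-|$, $c|\sin\theta_+|$ and $c$, where $0<c\le1$ depends only on $\alpha$ and $\lambda$.

Let $N$ be a large continued-fraction denominator of $\alpha$, and put $R=\lfloor(N-1)/4\rfloor$. For $0<r<N$ one has $\operatorname{dist}(r\alpha,\mathbb Z)\ge1/(2N)$. Thus $|\sin\theta_-|\ge1/N$ off the diagonal of $\Lambda_{2R}$.

The sum $x+y$ takes at most $2N$ values in this box. For each value, $|\sin\theta_+|<1/(4N)$ has probability at most $1/(4N)$. So (11) holds with $\varepsilon=c/(4N)$, with probability at least $1/2$. Since $\varepsilon R$ is bounded below, $R$ is then admissible for a fixed $C_0$. Finally, if each event in a sequence has probability at least $1/2$, then infinitely many of them occur with probability at least $1/2$.

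*Proof for Anderson kicks.* The law of $K_0$ has at least two points in its support. So there are $0<\kappa\le1$ and $\pi_0>0$ with $\Pr(|K_0-z|\ge\kappa)\ge\pi_0$ for every $z$. This gives $\Pr(\ell(0)\ge r)\le(1-\pi_0)^r$.

Take $\varepsilon=\kappa$ and $M=\lfloor\sqrt R\rfloor$, and fix $x>y$. The set $I_a=\{x+a,x+2a,y+a,y-a\}$ consists of four distinct sites different from $y$. Each $I_a$ meets at most twelve others, so we can choose at least $M/13$ disjoint ones with $a\le M$.

Given $K_y$, the corresponding events (11) are independent, each with probability at least $\pi_0^3$. With $C_0=1/\kappa$, the probability that $R$ is not admissible is at most $(4R+1)^2(1-\pi_0^3)^{M/13}$, which tends to zero. ∎

**Lemma 3 (Poincaré inequality).** *Let $R$ be large and admissible. For any matrix $A$, let $c_R(A)$ be the mean of its diagonal entries in $\Lambda_R$. Then*

$$|A-c_R(A)1|_R\le CR\,|\nabla A|_{3R}. \tag{12}$$

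*Proof.* Write $\nabla A=(p,q)$. Summing (2) over a tilted square gives the telescoping identity

$$A(x,y)=A(x+a,y+a)+A(x+a,y-a)-A(x+2a,y)-\sum_{0\le k,l<a}p(x+1+k+l,\,y+k-l).$$

For $x>y$, choose $a$ as in (11). Each corner term is at most $|q|/\varepsilon$ at that corner. We remove the dependence on the choice by summing the corner bounds over all $a\le M$ and extending the sum of $|p|$ to $k,l<M$.

Since $2M\le R$, the triangle inequality bounds the $\ell^2$ norm of $A$ on $\Lambda_{2R}\cap\{x>y\}$ by
$$(3M/\varepsilon)|q|_{3R}+M^2|p|_{3R}\le CR\,|\nabla A|_{3R}.$$
Transposition gives the same bound for $x<y$.

For the diagonal, put $e(x)=A(x,x)-A(x+1,x-1)$. By (2), $e(x+1)-e(x)=p(x+1,x)$. Hence $\sum_{|x|\le R}|e(x)-e(0)|^2\le CR^2|p|_{3R}^2$. Together with the off-diagonal bound, this proves (12) with the constant $e(0)$. The constant $c_R(A)$ minimizes the left side. ∎

### C. The diffusion constant

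By Lemma 1, it suffices to find operators $X+u$ whose drift is small in $\|\cdot\|_-$. Let $\mathcal G$ be the closure of $\nabla\mathcal H$ in $\mathcal H\oplus\mathcal H$. By (4), it is a Hilbert space with norm $\mathcal E^{1/2}$.

**Lemma 4 (uniqueness).** *Suppose $A_i\in\mathcal H$ and $\nabla A_i$ converges. If $(1-\Phi)A_i\to0$ or $(1-\Phi^\dagger)A_i\to0$, then $\nabla A_i\to0$.*

*Proof.* In the first case replace $A_i$ by its entrywise complex conjugate, and in the second by $\mathcal K^\dagger A_i$. Both maps change $\|\nabla A\|$ by at most a constant factor, in either direction. In both cases the hypothesis becomes $(\mathcal K-F(\mathcal L)^\dagger)A_i\to0$. The limit $(p,q)=\lim\nabla A_i$ then satisfies

$$q=\frac{\overline F(\mathcal L)-1}{\mathcal L}\,p=-iTp-\mathcal Lh,\qquad h=\frac{1-iT\mathcal L-\overline F(\mathcal L)}{\mathcal L^2}\,p\in\mathcal H. \tag{13}$$

By the spectral theorem,

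$$\operatorname{Re}\langle p,h\rangle-\tfrac12\|q\|^2=\tfrac12\langle p,Q(\mathcal L)p\rangle. \tag{14}$$

We show that the left side vanishes.

*Step 1: a local primitive.* Pass to a subsequence along which $\nabla A_i\to(p,q)$ entrywise almost surely. Fix a disorder realization with infinitely many admissible $R$. We may assume that this convergence, Eq. (13), and Birkhoff's theorem for the countably many fields used below all hold for it. In particular, $\limsup_R|B|_R^2/(2R)\le\|B\|^2$ for each such field $B$. From now on $R\to\infty$ through admissible values.

By (12), $A_i-c_R(A_i)1$ converges on $\Lambda_R$ to a matrix $w$, with $\nabla w=(p,q)$ on $\Lambda_{R-1}$. For each fixed $i$,

$$|w|_R\le|A_i|_R+CR\,|(p,q)-\nabla A_i|_{3R}.$$

Dividing by $R^{3/2}$, and letting first $R\to\infty$ and then $i\to\infty$, gives

$$|w|_R=o(R^{3/2}). \tag{15}$$

*Step 2: a cutoff adapted to the kicks.* Let $\rho>0$ be the probability that a bond is good, and let $\nu(x)$ count the good bonds between $0$ and $x$. Put

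$$\chi(x)=\Big(1-\frac{2\nu(x)}{\rho R}\Big)_+,\qquad G(x,y)=\chi(x)\chi(y).$$

The function $\chi$ changes only across good bonds, and by at most $C/R$. By Birkhoff's theorem it differs from $(1-2|x|/R)_+$ by $o(1)$ uniformly, and for large $R$ it vanishes when $|x|>3R/4$.

Pair (13) with the entrywise product $Gw$, using the inner product $(\cdot,\cdot)$ of $\ell^2(\mathbb Z^2)$. Since $\mathcal K$ multiplies entries by phases, $\operatorname{Re}(\bar wq)=-|q|^2/2$ pointwise. Taking real parts gives

$$\sum_{x,y}G\,\big(\operatorname{Re}\bar ph-\tfrac12|q|^2\big)=T\operatorname{Im}(Gw,\mathcal Lw)-\operatorname{Re}([\mathcal L,G]w,h). \tag{16}$$

The left side, divided by $R$, converges to (14) multiplied by $\int(1-2|t|)_+^2dt=1/3$. To see this, apply Birkhoff's theorem on each diagonal with $|x-y|\le r$, approximating the profile by step functions. Apply it also to the sum of absolute values over $|x-y|>r$, and then let $r\to\infty$.

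*Step 3: the flux.* The last term of (16) is at most $CR^{-1}|w|_R|h|_R=o(R)$, by (15).

The remaining term is $T$ times a sum over neighboring points $z,z'\in\mathbb Z^2$ of
$$\pm\big(G(z)-G(z')\big)\operatorname{Im}\big[\overline{w(z)}\,w(z')\big].$$
Take $z=(x,y)$ and $z'=(x+1,y)$; the other direction is the same. The summand vanishes unless $(x,x+1)$ is good. In that case $K_y$ is at distance at least $\kappa/2$ from one of $K_x,K_{x+1}$, so

$$\min\{|w(z)|,|w(z')|\}\le\frac2\kappa\big(|q(z)|+|q(z')|\big).$$

The whole term is therefore at most $CR^{-1}|w|_R|q|_R=o(R)$.

Thus (14) vanishes. Since $Q>0$, we get $p=0$, and (13) gives $q=0$. ∎

**Lemma 5.** *If $\|g\|_-<\infty$, there are $u_i\in\mathcal A$ with $\|g-(1-\Phi)u_i\|_-\to0$. For any such sequence, $\nabla u_i$ converges to the unique $\eta\in\mathcal G$ with $d(\eta)=-g$, and $\mathcal E(\eta)=\lim_i\operatorname{Re}\langle u_i,g\rangle$.*

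*Proof.* The map $\nabla A\mapsto\langle g,A\rangle$ extends to a functional on $\mathcal G$ of norm $\|g\|_-$. By (5), each element of $(1-\Phi)\mathcal A$ also defines such a functional.

Suppose all the latter vanish at $\lim\nabla A_i\in\mathcal G$. By (5), $(1-\Phi^\dagger)A_i$ converges in $\mathcal H$. Its limit is orthogonal to $\mathcal A$, hence zero, and Lemma 4 gives $\lim\nabla A_i=0$. So $(1-\Phi)\mathcal A$ is dense in the dual of $\mathcal G$, which provides the $u_i$.

With $g_i=g-(1-\Phi)u_i$, Eq. (5) gives $\mathcal E(u_i-u_l)^{1/2}\le\|g_i-g_l\|_-$. So $\nabla u_i$ converges, and its limit has drift $-g$. Uniqueness is the first case of Lemma 4. The last claim follows from $\mathcal E(u_i)=\operatorname{Re}\langle u_i,g-g_i\rangle$. ∎

*Proof of Theorem 2(a).* Apply Lemma 5 to $g=f$. The map $A\mapsto A^\dagger$ commutes with $\Phi$, preserves $\|\cdot\|_-$ and fixes $f$, so we may take the $u_i$ Hermitian.

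The gradients of $Y_i=X+u_i$ converge to the unique $\eta_*=(p_*,q_*)\in\nabla X+\mathcal G$ with $d(\eta_*)=0$. Divide (8) by $\sqrt n$, and let first $n\to\infty$ and then $i\to\infty$. The limit $D$ exists, and by (3)

$$D=2\mathcal E(\eta_*)=\langle p_*,Q(\mathcal L)p_*\rangle. \tag{17}$$

Theorem 1 gives $D\ge2s^2$. ∎

### D. Shape of the wave packet

We also use two chains with independent disorder and common kick times. Their averaged step on $\mathcal H\otimes\mathcal H$ is $\Phi^{(2)}=\mathbb E\,\mathcal U_{T_1}\otimes\mathcal U_{T_1}$.

**Lemma 6.** *The fixed vectors of $\Phi$ and of $\Phi^{(2)}$ are the multiples of the identity.*

*Proof.* It suffices to treat $\Phi^{(2)}$, since $\Phi A=A$ implies $\Phi^{(2)}(A\otimes1)=A\otimes1$. A fixed vector of an average of unitaries is fixed by almost all of them. Using two values $t\ne t'$, it is fixed by $\exp[i(t-t')(\mathcal L\otimes1+1\otimes\mathcal L)]$.

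Take the Fourier transform in $x-y$, with variable $k$, and the spectral representation of the disorder shift, with angle $\beta$. Then $\mathcal L$ is multiplication by $2\cos(k+\beta)-2\cos k$. For $\beta\ne0$ this is a nonconstant analytic function of $k$. The fixed vector is therefore carried by $\beta=\beta'=0$. By ergodicity it equals $\sum a_{rr'}S^r\otimes S^{r'}$ with nonrandom coefficients.

It is also fixed by $\mathcal K\otimes\mathcal K$. As the two chains are independent, $a_{rr'}\ne0$ forces both $\overline{K_r}K_0$ and $\overline{K_{r'}}K_0$ to be nonrandom. For both types of kick this requires $r=r'=0$. ∎

*Proof of Theorem 2(b).* Fix $Y=Y_i$, and write $b_t=b_t(\nabla Y)\in\mathcal A$, $g=\mathbb Eb_{T_1}$ and $D_i=\mathbb E\|b_{T_1}\|^2$. Let $k=\xi/\sqrt n$. The covariant unitary $W_t=e^{ik(Y+b_t)}e^{-ikY}$ satisfies $\partial_kW_t=iW_te^{ikY}b_te^{-ikY}$. Hence

$$\|W_t-1\|\le|k|\,\|b_t\|,\qquad W_t=1+ikb_t-\tfrac12k^2\big(b_t^2+[Y,b_t]\big)+O(|k|^3).$$

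The remainder is bounded in operator norm, uniformly over the bounded range of $t$.

Define $\Phi_kA=\mathbb E[(\mathcal U_{T_1}A)W_{T_1}]$. This is an average of unitaries on $\mathcal H$, and both it and its adjoint contract the operator norm. By independence,
$$\Phi_k^n1=\mathbb E\,U_n^\dagger e^{ikY}U_ne^{-ikY}.$$
Put $z=1-D_ik^2/2$, which lies in $[0,1]$ for large $n$. Since $\tau([Y,b_t])=0$,

$$(\Phi_k-z)1=ikg-k^2h+O(|k|^3),$$

where $h\in\mathcal H$ does not depend on $k$ and $\tau(h)=0$.

Let $Z=\frac12(\Phi_k^n-z^n)1$ and $B=\sum_{m<n}z^{n-1-m}(\Phi_k^\dagger)^mZ$. Then $\|Z\|_{\rm op}\le1$, $\|B\|_{\rm op}\le n$, and

$$2\|Z\|^2=\langle B,(\Phi_k-z)1\rangle .$$

Telescoping gives $\|(\Phi_k^\dagger-z)B\|\le2$, so $\operatorname{Re}\langle B,(1-\Phi_k)B\rangle\le n(2+D_i\xi^2/2)$. Comparing $\mathcal U_tB$ with $(\mathcal U_tB)W_t$ yields

$$\mathcal E(B)\le2\operatorname{Re}\langle B,(1-\Phi_k)B\rangle+\|B\|_{\rm op}^2\,\mathbb E\|W_{T_1}-1\|^2\le n(4+2D_i\xi^2).$$

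We now estimate the three contributions to $2\|Z\|^2$.

- The drift term is at most $|\xi|\,\|g\|_-(4+2D_i\xi^2)^{1/2}$.
- By Lemma 6, the range of $1-\Phi$ is dense in $\{1\}^\perp$. So $h=(1-\Phi)A+h'$ with $\|h'\|$ arbitrarily small. By (5), $k^2|\langle B,h\rangle|\le k^2(2\mathcal E(B))^{1/2}\|A\|+\xi^2\|h'\|$. This term therefore tends to zero.
- The remainder is $O(n|k|^3)$, which tends to zero.

Replacing $Y$ by $X$ in $\Phi_k^n1$ changes it by at most $2|k|\,\|u_i\|_{\rm op}$. Let $n\to\infty$ and then $i\to\infty$, so that $\|g\|_-\to0$ and $D_i\to D$. We obtain

$$\mathbb E\,U_n^\dagger e^{ikX}U_ne^{-ikX}\longrightarrow e^{-D\xi^2/2}\,1\quad\text{in }\mathcal H .$$

The $(0,0)$ entry of the left side is $\mathbb E\Psi_n(\xi)$. This proves the first convergence.

For the second, repeat the argument on $\mathcal H\otimes\mathcal H$ with $Y\otimes1-1\otimes Y$. Since $\tau(b_t)=0$, its increment has mean square norm $2D_i$. Its drift $g\otimes1-1\otimes g$ has dual norm at most $2\|g\|_-$. Indeed, taking $\tau$ in one factor is a contraction that intertwines the evolutions, so it does not increase the energy. Lemma 6 again handles the second-order term.

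Applying $\tau\otimes\tau$ to the limit gives $\mathbb E|\mathbb E_\omega\Psi_n(\xi)|^2\to e^{-D\xi^2}$. The mean of $\mathbb E_\omega\Psi_n(\xi)$ tends to $e^{-D\xi^2/2}$, so its variance tends to zero. ∎

### E. Weak aperiodicity

The constant in Theorem 3 is

$$\Gamma=\inf\big\{\|p\|^2:\ \eta=(p,q)\in\nabla X+\mathcal G,\ b_T(\eta)=0\big\}, \tag{18}$$

with $\inf\emptyset=\infty$. It is the least value of $\|[H_0,Y]\|^2$ over generalized position operators $Y$ conserved by the periodic drive.

*Proof of Theorem 3.* Put $\phi_s(\mu)=(\mathbb Ee^{i\mu s\zeta_1}-1)/\mu^2$. Uniformly on $[-4,4]$,

$$|\phi_s|\le s^2/2,\qquad\phi_s=-s^2/2+O(s^3),\qquad Q=s^2+O(s^4).$$

For every pair $\eta=(p,q)$ we have $d(\eta)=b_T(\eta)+\mathcal U\mathcal L\phi_s(\mathcal L)p$. With (17) and $d(\eta_*)=0$, this gives

$$D=s^2\|p_*\|^2\big(1+O(s^2)\big),\qquad\|b_T(\eta_*)\|\le2s^2\|p_*\|. \tag{19}$$

*Part (b).* Since $b_T(\nabla X+\nabla A)=f+(\mathcal U-1)A$, we have $\Pi b_T(\eta_*)=\Pi f$. Equations (6) and (19) give $v\le2s^2\|p_*\|$, which is the lower bound. The lower constant in (4) is at least a fixed multiple of $s^2$. Hence (9) gives $\|f\|_-\le C/s$, and (10) gives the upper bound.

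*Lower limit in (a).* Suppose $\|p_*\|$ stays bounded along a sequence $s\to0$. Then so does $\|q_*\|\le T\|p_*\|$. Any weak limit point of $\eta_*$ lies in $\nabla X+\mathcal G$, and by (19) it satisfies $b_T=0$. Weak lower semicontinuity of the norm gives $\liminf D/s^2\ge\Gamma$.

*Upper limit in (a).* Take any $\eta=(p,q)$ allowed in (18). Its drift $g=\mathcal U\mathcal L\phi_s(\mathcal L)p$ satisfies

$$\langle A,g\rangle=\big\langle\mathcal LA+\mathcal L(\mathcal U^\dagger-1)A,\ \phi_s(\mathcal L)p\big\rangle,\qquad\|(\mathcal U^\dagger-1)A\|=\|b_T(\nabla A)\| .$$

So $\|g\|_-<\infty$. Lemma 5 provides $\eta'=(p',q')\in\mathcal G$ with $d(\eta')=-g$, and uniqueness gives $\eta+\eta'=\eta_*$. The energy identity in that lemma yields

$$2\mathcal E(\eta')=-s^2\operatorname{Re}\langle p',p\rangle+O\big(s^3\|p'\|\|p\|\big)+O\big(s^2\|b_T(\eta')\|\,\|p\|\big).$$

Here $b_T(\eta')=b_T(\eta_*)$ is bounded by (19). Also $2\mathcal E(\eta')\ge(s^2-O(s^4))\|p'\|^2$ by (3). Therefore

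$$\|p'\|^2+\operatorname{Re}\langle p',p\rangle\le Cs\big(\|p\|^2+\|p'\|^2\big).$$

For small $s$ it follows that

$$\|p_*\|^2=\|p\|^2-\|p'\|^2+2\big(\|p'\|^2+\operatorname{Re}\langle p',p\rangle\big)\le(1+2Cs)\|p\|^2 .$$

Thus $\limsup D/s^2\le\Gamma$, and the limit equals $\Gamma$. Theorem 1 gives $\Gamma\geq2$.

*Finiteness of $\Gamma$.* If (7) holds, then $\nabla(X+a)$ is allowed in (18). Since $j$ is orthogonal to the range of $\mathcal L$,
$$\Gamma\le2+\|\mathcal La\|^2\le2+16\bar\sigma^2 .$$
Taking $\bar\sigma=\sup_n\sigma_0(n)$ completes (a), and Sec. III B gives (c). ∎

## V. Summary

Random intervals between kicks produce normal diffusion in the Aubry–André and Anderson chains, whatever the behavior of the periodic drive. No arithmetic condition on the irrational frequency is needed. For the uniform noise of Ref. [5], $\sigma^2(n)\ge\frac23\delta t^2\,n$ at all times, so any apparent localization or subdiffusion is transient. As $\delta t\to0$, $D\sim\Gamma\,\delta t^2/3$ if the periodic chain is localized, and $D$ is of order $\delta t^{-2}$ if it is ballistic.

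The quadratic law has the same exponent as the delocalization rate fitted in Ref. [5]. That fit concerns eigenvectors on a finite ring, which we have not analyzed. We have also not located the localized and ballistic regions of the periodic Aubry–André chain. Two further questions are left open here: timing errors that do not accumulate, and the Gaussian limit with neither the noise nor the disorder averaged.
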